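\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\cal E}}
\newcommand{\Pot}{{\cal P}}

\newtheorem{defn}{{\it DEFINITION}}
\newtheorem{theo}[defn]{{\it THEOREM}}
\newtheorem{lem}[defn]{{\it LEMMA}}
\newtheorem{prop}[defn]{{\it PROPOSITION}}
\newtheorem{cor}[defn]{{\it COROLLARY}}
\newtheorem{rem}[defn]{{\it REMARK}}
\newtheorem{exam}[defn]{{\it EXAMPLE}}
\newenvironment{proof}{\noindent{\it Proof }}{\hfill$\Box$\medskip}

\begin{document}
\noindent
{\Large\bf A short proof of the recurrence criteria for generalized Dirichlet forms}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} We give short proofs of the two main results of Gim and Trutnau \cite{GT} on non-sectorial perturbations of Dirichlet forms: the cut-off criterion for recurrence on a general state space, and the volume growth criterion for divergence free drifts on subsets of $\R^d$. An elementary maximum principle shows that any failure of recurrence produces a non-zero function with bounded potential. The volume growth criterion then follows by testing the resolvent equation of this function against a sum of dyadic cut-offs. This argument needs no extended Dirichlet space, no weak compactness and no dichotomy between recurrence and transience. In both criteria we obtain recurrence without assuming irreducibility.}

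\section{Introduction}\label{s1}
A symmetric Dirichlet form is recurrent exactly when the constant $1$ can be approximated by functions of small energy, and volume growth bounds provide such functions (see \cite{FOT,Gr,Stu}). For non-symmetric processes the drift has to be controlled as well (see for instance \cite{GL} for Markov chains and \cite{PPS} for smooth, square integrable drifts on manifolds). Gim and Trutnau \cite{GT} treated generalized Dirichlet forms
\begin{equation}\label{form}
\E(u,\chi)=\E^0(u,\chi)+\int_E u\,N\chi\,d\mu,
\end{equation}
where $\E^0$ is a sectorial Dirichlet form and the linear perturbation $N$ is subject to no sector condition. They single out two main results. The first is an identity for potentials together with the resulting cut-off criterion \cite[Theorem 7 and Corollary 8]{GT}. The second is a volume growth criterion on Euclidean space \cite[Theorem 21]{GT}. Both criteria exclude transience, and they give recurrence if the semigroup is strictly irreducible. We reprove both results here and use no lemma of \cite{GT} as a step in the proofs.

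The argument of \cite{GT} for the volume growth criterion runs as follows. Results of Kuwae \cite{K} and a double partition of the state space yield a strictly positive function with bounded potential. The theorems of Banach--Alaoglu and Banach--Saks place this potential in the extended Dirichlet space. It is then paired with cut-offs, whose energy is computed by mollifying a Stieltjes measure. Finally, the dichotomy of \cite{K} turns non-transience into recurrence.

In Section \ref{s2} we do not insist on strict positivity. A {\it non-zero} function with bounded potential exists as soon as recurrence fails, and a few lines suffice to find it (Lemmas \ref{max} and \ref{bdd}). This replaces the first and the last of the above steps, and it removes the irreducibility assumption imposed in \cite[Remark 9]{GT}. The resolvent equation of such a function gives one inequality (Proposition \ref{key}). In Section \ref{s3} we insert a finite sum of linear cut-offs into this inequality and obtain the volume growth criterion (Theorem \ref{vol}). The extended Dirichlet space is needed only for the first main result, whose statement refers to it (Theorem \ref{ident} and Corollary \ref{crit}), and there the parallelogram law is enough. Subsection \ref{s32} contains two examples concerning the hypotheses. Two routine approximations are postponed to Section \ref{s4}.

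The individual tools are known, and our contribution is the shorter route through them. The passage to the limit in the resolvent equation of a bounded potential is the idea of \cite{GT}. Bounding potentials by the complete maximum principle is classical. The closest work in this respect is that of Beznea, C\^impean and R\"ockner \cite[Section 2]{BCR}, which contains the substance of Lemma \ref{bdd} for resolvents of kernels on Lusin spaces. We work directly in $L^1$ and prove the maximum principle in the manner of Garsia's proof of the maximal ergodic theorem \cite{Ga}. Weighted sums of cut-offs over disjoint shells go back to Nash-Williams \cite{NW} and are standard in the symmetric case (cf. \cite{Gr}). The choice of convex combinations in Theorem \ref{ident} is a well-known device (see e.g. \cite{BSV}).

\section{Bounded potentials and recurrence}\label{s2}
We first reduce recurrence to the absence of bounded potentials, which involves the semigroup only. The decomposition (\ref{form}) enters in the second subsection.

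\subsection{Framework and a maximum principle}\label{s21}
Let $\mu\neq0$ be a $\sigma$-finite measure on a measurable space $E$. We write $L^p=L^p(E,\mu)$ and $(f,h)=\int_E fh\,d\mu$ whenever $fh$ is integrable. A subscript $b$ denotes the bounded elements of a space, and relations between functions are understood $\mu$-a.e. We assume:
\begin{itemize}
\item[(A1)] $(T_t)_{t>0}$ is a $C_0$-semigroup of contractions on $L^1$, and $0\le f\le1$ implies $0\le T_tf\le1$.
\end{itemize}
Let $(G_\alpha)_{\alpha>0}$ be its resolvent. The potential of a non-negative $f\in L^1$ is the increasing limit
$$
Gf:=\lim_{k\to\infty}\int_0^kT_tf\,dt=\lim_{\alpha\downarrow0}G_\alpha f\le\infty .
$$

\begin{defn}\label{def}
The semigroup is recurrent if $\mu(\{0<Gf<\infty\})=0$ for all non-negative $f\in L^1$. It is transient if $Gf<\infty$ for some strictly positive $f\in L^1$. We set
$$
\Pot:=\{g\in L^1_b:\ g\ge0,\ Gg\in L^\infty\}.
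$$
\end{defn}

\begin{lem}\label{max}
Let $g\in L^1$, $g\ge0$ and $m>0$. If $Gg\le m$ on $\{g>0\}$, then $Gg\le m$ on $E$.
\end{lem}
\begin{proof}
Fix $\alpha>0$ and put $u:=G_\alpha g$, $w:=(u-m)^+$ and $F:=\{u>m\}$. From $u=u\wedge m+w$ we get $T_tu\le m+T_tw$, while $u=m+w$ on $F$. Hence
$$
\int_F(T_tu-u)\,d\mu\le\int_F(T_tw-w)\,d\mu\le\|T_tw\|_1-\|w\|_1\le0 .
$$
Dividing by $t$ and letting $t\downarrow0$ gives $\int_F(\alpha u-g)\,d\mu\le0$. By hypothesis $g=0$ on $F$, so $\mu(F)=0$. Now let $\alpha\downarrow0$.
\end{proof}

\begin{lem}\label{bdd}
\begin{itemize}
\item[(a)] If $(T_t)_{t>0}$ is not recurrent, then $\Pot$ contains a non-zero function.
\item[(b)] If $(T_t)_{t>0}$ is transient, then $\Pot$ contains a strictly positive function.
\end{itemize}
In particular, if $\Pot=\{0\}$, then $(T_t)_{t>0}$ is recurrent and not transient.
\end{lem}
\begin{proof}
(a) Take $f\in L^1$, $f\ge0$, with $\mu(\{0<Gf<\infty\})>0$. The functions $h_k:=\int_0^kT_tf\,dt$ increase to $Gf$, so
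$$
g:=(h_k\wedge1)\,1_{\{Gf\le k\}}
$$
is non-zero for large $k$. Since $\int_0^nT_sh_k\,ds=\int_0^k\int_t^{t+n}T_sf\,ds\,dt\le kGf$ for all $n$, we have $Gg\le kGf$. Thus $Gg\le k^2$ on $\{g>0\}$, and hence on $E$ by Lemma \ref{max}.

(b) Take $f\in L^1$ with $f>0$ and $Gf<\infty$. By Lemma \ref{max}, $g_k:=(f\wedge1)1_{\{Gf\le k\}}$ satisfies $Gg_k\le k$. So $g:=\sum_{k\ge1}2^{-k}g_k$ is strictly positive and $Gg\le2$.
\end{proof}

\subsection{The general criterion}\label{s22}
Let $(\E^0,D(\E^0))$ be a Dirichlet form on $L^2$ in the sense of \cite{MR}, not necessarily symmetric, which satisfies the strong sector condition
\begin{equation}\label{sector}
|\E^0(u,\chi)|\le K\,\E^0(u,u)^{1/2}\,\E^0(\chi,\chi)^{1/2},\qquad u,\chi\in D(\E^0).
\end{equation}
Let $D\subset D(\E^0)$ be a subspace and let $N:D\to L^1$ be linear. From now on we also assume:
\begin{itemize}
\item[(A2)] For $g\in L^1_b$ and $\alpha>0$, the function $u=G_\alpha g$ lies in $D(\E^0)$, and
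\begin{align}
\E^0(u,u)&\le(g-\alpha u,u),\label{energy}\\
\E^0(u,\chi)+(u,N\chi)&=(g-\alpha u,\chi),\qquad\chi\in D.\label{weak}
\end{align}
\end{itemize}

\begin{rem}\label{frame}
This covers the hypotheses (H1)--(H3) of \cite{GT}. The first two provide a sub-Markovian $C_0$-semigroup on $L^2$ which extends to contractions of $L^1$. The extension is strongly continuous, because $\|T_tf-f\|_1\le2\|(f-T_tf)^+\|_1\to0$ for non-negative $f\in L^1\cap L^2$, by dominated convergence. The third requires (\ref{energy}) and (\ref{weak}), with $-Lu$ in place of $g-\alpha u$, for every bounded $u$ in the domain of the $L^2$-generator $L$. This includes $u=G_\alpha g$.
\end{rem}

\begin{prop}\label{key}
Let $g\in\Pot$, $m:=\|Gg\|_\infty$ and $M:=m\|g\|_1$. Then $\E^0(G_\alpha g,G_\alpha g)\le M$ for all $\alpha>0$, and for $\chi\in D$,
\begin{equation}\label{limit}
(g,\chi)=\lim_{\alpha\downarrow0}\E^0(G_\alpha g,\chi)+(Gg,N\chi).
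\end{equation}
In particular,
\begin{equation}\label{ineq}
(g,\chi)\le K\sqrt{M\,\E^0(\chi,\chi)}+m\|N\chi\|_1 .
\end{equation}
\end{prop}
\begin{proof}
Put $u_\alpha:=G_\alpha g$, so that $0\le u_\alpha\le m$. By (\ref{energy}),
$$
\E^0(u_\alpha,u_\alpha)+\alpha\|u_\alpha\|_2^2\le(g,u_\alpha)\le M .
$$
Hence $|\alpha(u_\alpha,\chi)|\le\sqrt{\alpha M}\,\|\chi\|_2\to0$ as $\alpha\downarrow0$. Also $(u_\alpha,N\chi)\to(Gg,N\chi)$ by dominated convergence. So (\ref{weak}) gives (\ref{limit}), and (\ref{sector}) then gives (\ref{ineq}).
\end{proof}

The volume growth criterion uses only Lemma \ref{bdd} and (\ref{ineq}), so a reader interested in that criterion can pass to Section \ref{s3}.

The extended Dirichlet space $D(\E^0)_e$ consists of the finite a.e. limits $w$ of $\E^0$-Cauchy sequences $(w_n)\subset D(\E^0)$. For $\chi\in D(\E^0)$ one sets $\E^0(w,\chi):=\lim_n\E^0(w_n,\chi)$. This standard definition does not depend on $(w_n)$, by (\ref{sector}) and because the energy of an $\E^0$-Cauchy sequence with a.e. limit $0$ tends to $0$ (\cite[Theorem 1.5.2]{FOT}, applied to the symmetric part of $\E^0$).

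\begin{theo}\label{ident}
Let $g\in\Pot$. Then $Gg\in D(\E^0)_e$, and $\E^0(Gg,\chi)=\lim_{\alpha\downarrow0}\E^0(G_\alpha g,\chi)$ for all $\chi\in D(\E^0)$. For $\chi\in D$,
\begin{equation}\label{id}
(g,\chi)=\E^0(Gg,\chi)+(Gg,N\chi).
\end{equation}
\end{theo}
\begin{proof}
Write $q(w):=\E^0(w,w)$ and take any sequence $\alpha_j\downarrow0$. Let $C_n$ be the convex hull of $\{G_{\alpha_j}g:j\ge n\}$. The numbers $d_n:=\inf_{C_n}q$ increase and are at most $M$. Choose $w_n\in C_n$ with $q(w_n)\le d_n+1/n$. For $l\ge n$ we have $(w_n+w_l)/2\in C_n$, so the parallelogram law gives
$$
q(w_n-w_l)\le2(d_l-d_n)+4/n .
$$
Thus $(w_n)$ is $\E^0$-Cauchy. It converges a.e. to $Gg$, since $G_{\alpha_n}g\le w_n\le Gg$. Hence $Gg\in D(\E^0)_e$.

If $\E^0(G_{\alpha_j}g,\chi)$ converges, then $\E^0(w_n,\chi)$ has the same limit, and this limit is $\E^0(Gg,\chi)$. So the bounded family $\E^0(G_\alpha g,\chi)$ has no other limit point as $\alpha\downarrow0$. Now (\ref{id}) is (\ref{limit}).
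\end{proof}

\begin{cor}\label{crit}
Suppose that there are $\chi_n\in D$ with $0\le\chi_n\le1$ and $\chi_n\to1$ a.e. such that
$$
\lim_{n\to\infty}\big(\E^0(w,\chi_n)+(w,N\chi_n)\big)=0
$$
for every bounded non-negative $w\in D(\E^0)_e$. Then $(T_t)_{t>0}$ is recurrent and not transient.
\end{cor}
\begin{proof}
For $g\in\Pot$, (\ref{id}) gives $\|g\|_1=\lim_n(g,\chi_n)=0$. Apply Lemma \ref{bdd}.
\end{proof}

\begin{rem}\label{compare}
Theorem 7 of \cite{GT} is Theorem \ref{ident} for a strictly positive $g\in\Pot$, which exists in the transient case by Lemma \ref{bdd}(b). Corollary \ref{crit} contains both parts of \cite[Corollary 8]{GT}. Strict irreducibility only adds that $S=\{Gf>0\}$ is null or conull, so that the alternative in Definition \ref{def} becomes global. Indeed, letting $n\to\infty$ in $T_t(h\wedge nGf)\le nGf$, $h\ge0$, shows that $T_t(1_Sh)=0$ outside $S$, i.e. that $S$ is weakly invariant.
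\end{rem}

\section{Divergence free drifts on Euclidean space}\label{s3}
We adopt the setting of \cite[Section 3]{GT}. The set $E\subset\R^d$ is open, or closed with Lebesgue null boundary, and $d\mu=\varphi\,dx$ with $0<\varphi\in L^1_{loc}(E,dx)$. For closed $E$, the space $C_0^\infty(E)$ consists of the restrictions of functions in $C_0^\infty(\R^d)$. The matrix $A$ is locally $\mu$-integrable, and its symmetric part is bounded and uniformly elliptic on compact subsets of $E$. The form
$$
\E^0(f,h)=\int_E\langle A\nabla f,\nabla h\rangle\,d\mu,\qquad f,h\in C_0^\infty(E),
$$
is assumed to be closable and to satisfy (\ref{sector}), and $(\E^0,D(\E^0))$ is its closure. The gradient extends continuously to a map from $D(\E^0)$ to $L^2_{loc}(E,\R^d,\mu)$. The drift $B\in L^2_{loc}(E,\R^d,\mu)$ satisfies
\begin{equation}\label{div}
\int_E\langle B,\nabla f\rangle\,d\mu=0,\qquad f\in C_0^\infty(E).
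\end{equation}
Let $D$ be the space of bounded functions that are limits in $D(\E^0)$ of functions in $C_0^\infty(E)$ supported in a common compact subset of $E$. Put $N\chi:=\langle B,\nabla\chi\rangle\in L^1$ for $\chi\in D$.

We consider {\it any} semigroup satisfying (A1) such that, for $g\in L^1_b$ and $\alpha>0$, the function $u=G_\alpha g$ lies in $D(\E^0)$, obeys (\ref{energy}), and solves
\begin{equation}\label{pde}
\E^0(u,\chi)-\int_E\langle B,\nabla u\rangle\chi\,d\mu=(g-\alpha u,\chi),\qquad\chi\in D.
\end{equation}
These are among the properties by which the semigroup of \cite[Theorem 21]{GT} is specified in \cite[Lemma 13]{GT}, following Stannat \cite{St}. Its construction plays no role below.

\subsection{The volume growth criterion}\label{s31}
Let $\rho\ge0$ be continuous on $E$ with locally bounded gradient, and suppose that the sets $E_r:=\{\rho<r\}$ are relatively compact in $E$. Define
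$$
v_1(r):=\int_{E_r}\langle A\nabla\rho,\nabla\rho\rangle\,d\mu,\qquad
v_2(r):=\int_{E_r}\rho\,|\langle B,\nabla\rho\rangle|\,d\mu,\qquad v:=v_1+v_2 .
$$
As in \cite{GT}, we suppose $v(1)>0$. We use the gradient of $\rho$ through the chain rule
\begin{equation}\label{chain}
\theta_r:=(2-\rho/r)^+\wedge1\in D,\qquad\nabla\theta_r=-r^{-1}1_{E_{2r}\setminus E_r}\nabla\rho,\qquad r\ge1 .
\end{equation}
For open $E$ this is automatic, by Lemma \ref{tech}(b) below. For closed $E$, the hypothesis on $\nabla\rho$ needs an interpretation at $\partial E$, and we understand it to include (\ref{chain}). The proof in \cite{GT} likewise relies on its cut-offs lying in $D$, and Example \ref{bdry} shows that a bound on the gradient in the interior alone would not do.

\begin{lem}\label{tech}
\begin{itemize}
\item[(a)] For $u\in D(\E^0)_b$ and $\chi\in D$, we have $-\int_E\langle B,\nabla u\rangle\chi\,d\mu=(u,N\chi)$.
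\item[(b)] (\ref{chain}) holds whenever $\rho$ is locally Lipschitz on $E$. In particular, it holds if $E$ is open, or if $E$ is closed and $\rho(x)=|x|$.
\end{itemize}
\end{lem}
The proof is given in Section \ref{s4}. By part (a), equation (\ref{pde}) is (\ref{weak}), so (A2) holds.

\begin{theo}\label{vol}
Let $a_n:=\int_1^n r/v(r)\,dr$ and $\ell(r):=\log(v_2(r)\vee1)$. If
\begin{equation}\label{growth}
\lim_{n\to\infty}a_n=\infty\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\ell(n)}{a_n}=0,
\end{equation}
then $(T_t)_{t>0}$ is recurrent and not transient.
\end{theo}
\begin{proof}
Put
$$
c_k:=\frac{4^k}{v(2^{k+1})},\qquad S_n:=\sum_{k=0}^{n-1}c_k,\qquad\chi_n:=\sum_{k=0}^{n-1}c_k\theta_{2^k}\in D .
$$
Since $v$ increases, $\int_{2^{k+1}}^{2^{k+2}}r/v(r)\,dr\le6c_k$. So for $2^n\le j<2^{n+1}$ we have $a_j\le a_2+6S_n$ and $\ell(2^n)\le\ell(j)$. Thus (\ref{growth}) implies
\begin{equation}\label{dyadic}
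S_n\to\infty\qquad\text{and}\qquad\liminf_{n\to\infty}\ell(2^n)/S_n=0 .
\end{equation}
The gradients of the $\theta_{2^k}$ live on the disjoint shells $\{2^k\le\rho<2^{k+1}\}$. Therefore
$$
\E^0(\chi_n,\chi_n)\le\sum_{k=0}^{n-1}c_k^2\,4^{-k}v(2^{k+1})=S_n .
$$
Let $b_k:=v_1(1)+v_2(2^k)$, so that $0<b_k\le v(2^k)$. As $\rho\ge2^k$ on the $k$-th shell,
$$
\|N\chi_n\|_1\le\sum_{k=0}^{n-1}c_k4^{-k}(b_{k+1}-b_k)\le\sum_{k=0}^{n-1}\frac{b_{k+1}-b_k}{b_{k+1}}\le\log\frac{b_n}{b_0}\le C+\ell(2^n),
$$
where $C:=\log((1+v_1(1))/v(1))$. For $g\in\Pot$, inequality (\ref{ineq}) now reads
$$
\frac1{S_n}\sum_{k=0}^{n-1}c_k\,(g,\theta_{2^k})\le K\sqrt{\frac M{S_n}}+m\,\frac{C+\ell(2^n)}{S_n}.
$$
The left side tends to $\|g\|_1$, because $(g,\theta_{2^k})\to\|g\|_1$ and $S_n\to\infty$. The right side has lower limit $0$ by (\ref{dyadic}). Hence $\Pot=\{0\}$, and Lemma \ref{bdd} applies.
\end{proof}

Theorem 21 of \cite{GT} assumes a full limit in the second condition of (\ref{growth}), and it assumes strict irreducibility for the conclusion of recurrence.

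\subsection{Examples concerning the hypotheses}\label{s32}
Neither example is used in the proofs.

\begin{exam}\label{drift}
{\rm The value $0$ in (\ref{growth}) cannot be replaced by a small positive constant. As in \cite[Example 25]{GT}, consider Brownian motion with constant drift, which is transient. With $E=\R$, $\varphi=1$, $A=1$, $B=b>0$ and $\rho(x)=|x|$, we have $v_1(r)=2r$ and $v_2(r)=br^2$. So $a_n\sim b^{-1}\log n$ and $\ell(n)/a_n\to2b$.}
\end{exam}

\begin{exam}\label{bdry}
{\rm Let $c$ be a continuous, non-decreasing, unbounded Cantor staircase on $[0,\infty)$ with $c(0)=0$, locally constant off a closed null set $Z\subset[1,\infty)$. Put $\Sigma:=\{x\in\R^3:|x|\in Z\}$. Remove from $\R^3$ a sequence of open balls which accumulate exactly at $\Sigma$, and whose closures are pairwise disjoint and miss $\Sigma\cup\{0\}$. Take the radii so small that the union $\Gamma$ of the unobstructed rays from the origin has positive measure. The remaining closed set $E$ has null boundary, and $\Sigma\subset\partial E$. Let $\varphi=1$, $A=I$, $B=0$ and $\rho(x)=c(|x|)+1-e^{-|x|}$. In the interior of $E$ we have $|\nabla\rho|=e^{-|x|}$, so $v$ is bounded and (\ref{growth}) holds.

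However, Hardy's inequality along rays gives $\int_\Gamma f^2|x|^{-2}dx\le4\E^0(f,f)$. Each component of the interior of $E$ meets $\Gamma$ in positive measure. By Poincar\'e's inequality, $\E^0(f,f)^{1/2}$ therefore controls the integral of $|f|$ over each closed ball in the interior. Summing over a countable cover gives $g>0$ with $(|f|,g)\le\E^0(f,f)^{1/2}$, which is transience \cite[Theorem 1.5.1]{FOT}. So for closed $E$ the gradient hypothesis on $\rho$ must take the boundary into account, as (\ref{chain}) does.}
\end{exam}

\section{Proof of Lemma \ref{tech}}\label{s4}
(a) For $u,\chi\in C_0^\infty(E)$, apply (\ref{div}) to $u\chi$. For fixed $\chi\in C_0^\infty(E)$, both sides are continuous in $u\in D(\E^0)$, so the identity extends to all such $u$. Now let $u$ be bounded and $\chi\in D$. Choose $\chi_j\in C_0^\infty(E)$, supported in one compact set $Q$, with $\chi_j\to\chi$ in $D(\E^0)$ and a.e. We may take the $\chi_j$ uniformly bounded, by composing them with a smooth bounded Lipschitz function that is the identity on $[-\|\chi\|_\infty,\|\chi\|_\infty]$. The left sides converge because $\langle B,\nabla u\rangle\in L^1(Q,\mu)$. The right sides converge because $uB\in L^2(Q,\R^d,\mu)$.

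\medskip\noindent
(b) The function $\theta_r$ is Lipschitz with compact support in $E$. Extend it to a compactly supported Lipschitz function on $\R^d$, by zero if $E$ is open. For small parameters, its mollifications restrict to functions in $C_0^\infty(E)$ supported in one compact subset of $E$. They converge uniformly, and their gradients converge boundedly and $dx$-a.e. The measure $\mu$ is locally finite and absolutely continuous, and the symmetric part of $A$ is locally bounded. So the mollifications converge to $\theta_r$ in $D(\E^0)$. The formula for $\nabla\theta_r$ is the usual chain rule in the interior of $E$, which has full measure in $E$. Finally, on an open set a continuous function with locally bounded weak gradient is locally Lipschitz.\hfill$\Box$

\end{document}
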